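\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{The integral Chow ring of the moduli stack of smooth cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral Chow ring of the moduli stack of smooth cubic threefolds. It is generated by the Chern classes of the Hodge bundle and a square root of its determinant, subject to six relations, which are monomial in suitable generators. The relations come from cubics that are singular at a point, are singular at two points, or contain a plane.

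As consequences, we find the exact orders of the Hodge classes, and a nonzero class of codimension five that vanishes on the automorphism group of every smooth cubic threefold.
\end{abstract}

\maketitle

\section{Introduction}

We study characteristic classes of families of smooth cubic threefolds. Let $W$ be the space of linear forms on $\PP^4$ and let $U\subset\Sym^3W$ be the open set of smooth cubic forms. The moduli stack of smooth cubic threefolds is
$$\M=[\PP(U)/PGL(W)].$$
Its Chow ring $A^\bullet(\M)$ is torsion in positive degrees, so all of its content is integral.

The integral Chow rings of stacks of smooth hypersurfaces have been computed for binary forms of even degree in work on hyperelliptic curves \cite{Vistoli,EF}, for plane cubics by Fulghesu and Vistoli \cite{FV}, and for plane quartics by Di Lorenzo, Fulghesu and Vistoli \cite{DFV}. See also Bishop's recent work on $\mathcal{A}_3$ and $\mathcal{M}_3$ \cite{Bishop}. Fulghesu and Vistoli set up the problem in arbitrary degree and dimension. The difficulty is that the standard resolution of the discriminant is not surjective on integral Chow groups, since a singular hypersurface need not have a rational singular point. We solve the problem for cubic threefolds, for which we know of no previous presentation.

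Throughout, the base field is algebraically closed of characteristic different from $2$, $3$, $5$ and $11$.

\subsection{The Chow ring of $\M$}
The representations
$$\EE=W\otimes\det W,\qquad \LL=(\det W)^{\otimes3}$$
define vector bundles on $\M$ with $\det\EE=\LL^{\otimes 2}$ (see Section \ref{generators}). Over $\mathbb{C}$, Griffiths residues identify $\EE$ with the Hodge bundle of the intermediate Jacobian, whose fiber at $X$ is $H^{2,1}(X)$.

\begin{defn}
Let $\mu=c_1(\LL)$ and $\lambda_i=c_i(\EE)$, so that $\lambda_1=2\mu$, and put
$$\nu_3=\lambda_3+\mu\lambda_2+6\mu^3,\qquad
\nu_4=\lambda_4+\mu^2\lambda_2+\mu^4,\qquad
\nu_5=\lambda_5-\mu^3\lambda_2-4\mu^5.$$
\end{defn}

\begin{thm}[Section \ref{assembly}]\label{main}
We have
$$A^\bullet(\M)=\frac{\Z[\mu,\lambda_2,\nu_3,\nu_4,\nu_5]}{(16\mu,\ 12\lambda_2,\ 18\nu_3,\ 15\nu_4,\ 33\nu_5,\ \mu\nu_3)}.$$
\end{thm}

Since the relations are monomial, each Chow group is a direct sum of cyclic groups generated by monomials.

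\begin{exmp}
In low degrees,
\begin{align*}
A^1(\M)&=\Z/16,\\
A^2(\M)&=\Z/16\oplus\Z/12,\\
A^3(\M)&=\Z/16\oplus\Z/4\oplus\Z/18,\\
A^4(\M)&=\Z/16\oplus\Z/4\oplus\Z/12\oplus\Z/15,\\
A^5(\M)&=\Z/16\oplus(\Z/4)^2\oplus\Z/6\oplus\Z/33.
\end{align*}
\end{exmp}

Solving for the $\lambda_i$ in terms of the generators gives the following.

\begin{cor}
The classes $\lambda_1,\ldots,\lambda_5\in A^\bullet(\M)$ have orders exactly $8$, $12$, $72$, $240$ and $132$.
\end{cor}

\subsection{Localization at each prime}
We prove Theorem \ref{main} one prime at a time. At odd primes, the relations coming from a single singular point are enough.

\begin{thm}[Section \ref{oddsection}]\label{odd}
We have
$$A^\bullet(\M)[\tfrac12]=\Z[\tfrac12][\lambda_2,\lambda_3,\lambda_4,\lambda_5]/(3\lambda_2,\,9\lambda_3,\,15\lambda_4,\,33\lambda_5).$$
\end{thm}

At the prime $2$ we may replace $\M$ by $\M'=[U/GL(W)]$. Write $c_i=c_i(W)$ and
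$$y=c_2+2c_1^2,\qquad z=c_3-2c_1y.$$

\begin{thm}[Section \ref{twosection}]\label{two}
In $A^\bullet(\M)_{(2)}=A^\bullet(\M')_{(2)}$ we have $c_4=c_5=0$, and
$$A^\bullet(\M)_{(2)}=\Z_{(2)}[c_1,y,z]/(16c_1,\,4y,\,2z,\,c_1z).$$
\end{thm}

Here four further relations appear. Three come from the Hilbert scheme of two points in $\PP^4$, and one from the cubics containing a plane. That a pair of singular points can give a new relation was found in \cite{FV} for plane cubics.

\subsection{Restriction to automorphism groups}
In \cite{FV,DFV}, a list of relations is shown to be complete by stratifying the discriminant. We instead pull back to families on which the Chow ring can be controlled. At odd primes the classifying stacks of four abelian groups suffice, in the spirit of Quillen's detection theorems \cite{Quillen}; see \cite{Totaro} for detection in Chow rings. At the prime $2$, no collection of finite groups can suffice.

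\begin{cor}[Section \ref{undetectedsection}]\label{undetected}
Over $\mathbb{C}$, the nonzero class $2\mu\lambda_2^2\in A^5(\M)$ restricts to zero in $A^5(B\operatorname{Aut}(X))$ for every smooth cubic threefold $X$.
\end{cor}

To see such classes we use the cubics $x_1^2y_1+x_2^2y_2+F(y_1,y_2,y_3)$. A two-dimensional torus acts on this family through its squaring map, so the class of an invariant subvariety of codimension $k$ is divisible by $2^k$. Modulo $4$ we therefore only need to know the components of the discriminant in this family, and nothing about its deeper strata (Proposition \ref{torus}).

\section{Background and conventions}

\noindent Conventions:
\begin{enumerate}
\item $\PP^4$ parametrizes rank one quotients $W\to\OO(1)$, and $T$ is its tangent bundle.
\item $e(E)$ is the top Chern class of a vector bundle $E$.
\item $\int_Y$ is equivariant pushforward from a projective variety $Y$ to a point.
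\item $\bmu_n$ is the group of $n$th roots of unity.
\item The subscript $(p)$ denotes the tensor product with $\Z_{(p)}$.
\end{enumerate}

\subsection{Equivariant Chow rings}\label{facts}
For a linear algebraic group $H$ acting on a smooth variety $X$, we use the ring $A^\bullet_H(X)=A^\bullet([X/H])$ of Edidin and Graham \cite{EG}. We need the following standard facts.
\begin{enumerate}
\item If $X$ is an invariant open subset of a representation, with complement $Z$, then $A_H^\bullet(X)$ is the quotient of $A_H^\bullet(\pt)$ by the image of $A^H_\bullet(Z)$.
\item If $\chi:H\to\Gm$ is surjective, then $[X/\ker\chi]\to[X/H]$ is a $\Gm$-torsor, so $A^\bullet_{\ker\chi}(X)=A^\bullet_H(X)/(c_1(\chi))$. In particular,
$$A^\bullet\big(B(\bmu_{n_1}\times\cdots\times\bmu_{n_r})\big)=\Z[t_1,\ldots,t_r]/(n_1t_1,\ldots,n_rt_r).$$
\item If $H$ is a torus acting on a scheme $Z$ of finite type, then $A^H_\bullet(Z)$ is generated over $A_H^\bullet(\pt)$ by the classes of invariant subvarieties \cite[Theorem 2.1]{Brion}.
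\end{enumerate}

\subsection{Generators}\label{generators}
Let $G=GL(W)/\bmu_3$. Its center acts on $U$ by scaling with weight one, so $\M=[U/G]$. Both $\EE$ and $\LL$ are representations of $G$, and
$$\Sym^3W=\Sym^3\EE\otimes\LL^{-1}.$$

\begin{lem}\label{gens}
The ring $A^\bullet(\M)$ is a quotient of $A_G^\bullet(\pt)=\Z[\mu,\lambda_2,\lambda_3,\lambda_4,\lambda_5]$, and
$$A^\bullet(\M')=A^\bullet(\M)[c_1]/(3c_1-\mu).$$
In particular, $A^\bullet(\M)_{(2)}=A^\bullet(\M')_{(2)}$.
\end{lem}

\begin{proof}
The map $g\mapsto(g\det g,(\det g)^3)$ has kernel $\bmu_6\cap\bmu_{15}=\bmu_3$. It lands in
$$\{(A,t)\in GL_5\times\Gm\mid\det A=t^2\},$$
which is smooth and connected of dimension $25$, being an extension of $\Gm$ by $SL_5$. Hence it identifies $G$ with this group, and the first claim follows from facts (1) and (2).

Next, $g\mapsto(\bar g,\det g)$ identifies $GL(W)$ with the kernel of the character $(\bar g,u)\mapsto u^3(\det g)^{-3}$ of $G\times\Gm$. Indeed, both groups are extensions of $G$ by $\bmu_3$, and the determinant restricts to an automorphism of $\bmu_3$. Now apply fact (2), with $\Gm$ acting trivially on $U$.
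\end{proof}

\subsection{Relations from Euler classes}
All of our relations are instances of the next lemma.

\begin{lem}\label{euler}
Let $H$ be $G$ or $GL(W)$, let $Y$ be a smooth projective $H$-variety, and let $\Sym^3W\otimes\OO_Y\to E$ be a map of equivariant vector bundles. Suppose that at each point of $Y$ the kernel is disjoint from $U$. Then $e(E)=0$ in $A_H^\bullet(Y\times U)$, and $\int_Ye(E)\beta$ vanishes in $A^\bullet_H(U)$ for every $\beta\in A^\bullet_H(Y)$.
\end{lem}

\begin{proof}
The pullback of $E$ to $Y\times U$ has a nowhere vanishing invariant section. For the second claim, multiply by $\beta$ and push forward to $U$.
\end{proof}

\section{Classes supported on the discriminant}

In this section we work $GL(W)$-equivariantly. Let $I$ be the kernel of
$$\Z[c_1,\ldots,c_5]\to A^\bullet(\M').$$

\subsection{One singular point}
Let $h=c_1(\OO(1))$, so that $\sum_{i=0}^5(-1)^ic_ih^{5-i}=0$ on $\PP^4$. The gradient of a cubic form is a section of $E=W\otimes\OO(2)$, and it has no zero if the form is smooth. Subtracting $32$ times the relation for $h$ from $e(E)=\sum_ic_i(2h)^{5-i}$ gives $e(E)=\sum_{i=1}^5\alpha_ih^{5-i}$, where
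\begin{equation}\label{alpha}
(\alpha_1,\ldots,\alpha_5)=(48c_1,\ -24c_2,\ 36c_3,\ -30c_4,\ 33c_5).
\end{equation}
By Lemma \ref{euler} and the projective bundle theorem, each $\alpha_i$ lies in $I$. These are the relations from the standard resolution, as in \cite{FV}.

\begin{defn}
For $g\in\Z[c_1,\ldots,c_5][h]$, let $\varphi(g)=\int_{\PP^4}e(E)g\in I$. For $0\le k\le4$, let
$$g_k=h^k-c_1h^{k-1}+\cdots+(-1)^kc_k.$$
\end{defn}

The $g_k$ are the coefficients of the divided difference of the relation for $h$, and they form the basis dual to the powers of $h$ (see, for example, \cite[Section 7]{ST}). Explicitly, $\sum_m\int_{\PP^4}h^{4+m}=1/c(W^\vee)$ implies $\int_{\PP^4}g_kh^{4-j}=\delta_{jk}$ for $0\le j,k\le4$. Hence
\begin{equation}\label{dual}
\varphi(g_k)=\alpha_{k+1}.
\end{equation}

\subsection{Two singular points}
Write $c(E)/c(T)=1+n_1+n_2+\cdots$ with $n_i$ of degree $i$. The following computation is of the same kind as the double point formula \cite[Section 9.3]{Fulton}.

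\begin{lem}\label{half}
Let $j\ge1$, and suppose $g\equiv n_j\pmod2$. Then $\frac12\varphi(g)$ has integer coefficients and lies in $I$.
\end{lem}

\begin{proof}
Since $\varphi$ is linear with values in $I$, we may assume $g=n_j$. Let $Y$ be the Hilbert scheme of length two subschemes $\xi\subset\PP^4$, and let $E^{[2]}$ be the bundle on $Y$ with fibers $H^0(E|_\xi)$. If the gradient of a cubic vanishes on $\xi$, then the cubic is singular. So by Lemma \ref{euler},
$$b_j:=\int_Ye(E^{[2]})\,c_1(\OO^{[2]})^{j-1}\in I.$$

Let $\widetilde Y$ be the blow-up of $\PP^4\times\PP^4$ along the diagonal, with exceptional divisor $D=\PP(T)$, and let $\zeta=-[D]$. Denote by $E_1,E_2$ the pullbacks of $E$ from the two factors. Under the double cover $\rho:\widetilde Y\to Y$, the universal subscheme pulls back to the union of two sections meeting over $D$. This gives an exact sequence
$$0\to E_2(-D)\to\rho^*E^{[2]}\to E_1\to0,$$
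and in the same way $\rho^*c_1(\OO^{[2]})=\zeta$. Therefore
$$2b_j=\int_{\widetilde Y}e(E_1)\sum_{k=0}^5c_k(E_2)\,\zeta^{4+j-k}.$$
For $m\ge1$, the pushforward of $\zeta^m$ to $\PP^4\times\PP^4$ is the class $-s_{m-4}(T)$ supported on the diagonal, where $s(T)=1/c(T)$. The exponent $m=0$ occurs only for $j=1$ and $k=5$, and that term contributes $\varphi(1)^2=\alpha_1^2$. As $\sum_kc_k(E)s_{j-k}(T)=n_j$, we get
$$2b_1=\alpha_1^2-\varphi(n_1),\qquad 2b_j=-\varphi(n_j)\quad\text{for }j\ge2.$$
These identities hold in the torsion-free ring $\Z[c_1,\ldots,c_5]$, so we may divide by $2$. Since $\frac12\alpha_1^2=24c_1\alpha_1\in I$, the lemma follows.
\end{proof}

\begin{prop}\label{pairs}
The ideal $I$ contains
$$24c_1^2-12c_2,\qquad 18c_3+24c_1c_2,\qquad -15c_4+42c_1c_3-12c_2^2.$$
\end{prop}

\begin{proof}
Modulo $2$ we have $c(E)\equiv c(W)$, and the Euler sequence gives
$$c(T)=c(W^\vee\otimes\OO(1))\equiv1+(c_1+h)+c_2+(c_3+c_2h)+\cdots.$$
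Solving $c(T)(1+n_1+n_2+\cdots)\equiv c(W)$ degree by degree yields
\begin{align*}
n_1&\equiv h\equiv g_1+c_1,\\
n_2&\equiv h^2+c_1h\equiv g_2+c_2,\\
n_3&\equiv h^3+c_1^2h\equiv g_3+c_1g_2+c_2g_1+c_3.
\end{align*}
By Lemma \ref{half} and \eqref{dual}, the ideal $I$ contains
$$\tfrac12(\alpha_2+c_1\alpha_1),\qquad\tfrac12(\alpha_3+c_2\alpha_1),\qquad\tfrac12(\alpha_4+c_1\alpha_3+c_2\alpha_2+c_3\alpha_1).$$
Now substitute \eqref{alpha}.
\end{proof}

\subsection{Cubics containing a plane}

\begin{prop}\label{plane}
There is a class $\gamma\in I$ of degree $4$ with $\gamma\equiv c_1c_3+c_4\pmod2$.
\end{prop}

\begin{proof}
A cubic containing the plane $\ell_1=\ell_2=0$ has the form $\ell_1q_1+\ell_2q_2$. It is singular at the common zeros of $q_1$ and $q_2$ in that plane. So if $Y$ is the Grassmannian of rank three quotients $W\to S$, then Lemma \ref{euler} gives
$$\gamma:=\int_Ye(\Sym^3S)\in I.$$
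In terms of the Chern roots $a_1,a_2,a_3$ of $S$,
$$e(\Sym^3S)=27a_1a_2a_3(a_1+a_2+a_3)\prod_{i\ne j}(2a_i+a_j).$$
Modulo $2$ this is $c_3(S)^3c_1(S)$, which is the Schur polynomial $s_{(4,3,3)}(a_1,a_2,a_3)$. The pushforward formula for Grassmann bundles \cite[Section 4.1]{FP} says that
$$\int_Ys_{(i+2,j+2,k+2)}(S)=s_{(i,j,k)}(W),$$
where Schur polynomials are evaluated on Chern roots. Hence $\gamma\equiv s_{(2,1,1)}(W)=c_1c_3-c_4$.
\end{proof}

\section{The Chow ring at odd primes}\label{oddsection}

We first record the cubics that we will restrict to.

\begin{lem}\label{loops}
For $m=3,4,5$, the cubic form
$$f_m=x_1^2x_2+x_2^2x_3+\cdots+x_m^2x_1+\sum_{i=m+1}^5x_i^3$$
is smooth.
\end{lem}

\begin{proof}
At a zero of the gradient, $x_i=0$ for $i>m$, and $x_{i-1}^2+2x_ix_{i+1}=0$ for $i\in\Z/m$. So the numbers $u_i=x_i^2x_{i+1}$ satisfy $u_{i-1}=-2u_i$. Since $1-(-2)^m\in\{9,-15,33\}$ is invertible, they all vanish. Thus one of $x_1,\ldots,x_m$ is zero, and then the equations force all of them to be zero.
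\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
We repeat the derivation of \eqref{alpha} $G$-equivariantly. View $\PP^4$ as the space of rank one quotients of $\EE$, and let $h'$ be the first Chern class of the universal quotient. Since $\Sym^3W=\Sym^3\EE\otimes\LL^{-1}$, Lemma \ref{euler} applied to the gradient gives
$$\prod_{i=1}^5(2h'+\xi_i-\mu)-32\prod_{i=1}^5(h'-\xi_i)=0\in A^\bullet_G(\PP^4\times U),$$
where the $\xi_i$ are the Chern roots of $\EE$. The left side has degree at most $4$ in $h'$, so its coefficients vanish in $A^\bullet(\M)$. The coefficient of $(h')^4$ is $48\lambda_1-80\mu=16\mu$. After inverting $2$ we thus have $\mu=0$, and the other coefficients give
$$3\lambda_2=9\lambda_3=15\lambda_4=33\lambda_5=0.$$

It remains to show, for each odd prime $p$, that there are no further relations in positive degree over $\Z_{(p)}$. There is nothing to prove unless $p\in\{3,5,11\}$. A finite subgroup $\Gamma\subset SL(W)$ fixing a smooth form gives a map $B\Gamma\to\M$, under which $\EE$ pulls back to $W$. We use the following three cyclic groups, writing $t$ for the generator of $A^1(B\bmu_n)$.
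\begin{center}
\begin{tabular}{cccl}
form&$\Gamma$&weights of $x_1,\ldots,x_5$&restriction\\ \hline
$f_3$&$\bmu_9$&$(1,-2,4,-3,0)$&$\lambda_3\mapsto t^3$\\
$f_4$&$\bmu_5$&$(1,-2,4,-8,0)$&$\lambda_4\mapsto-t^4$\\
$f_5$&$\bmu_{11}$&$(1,-2,4,-8,16)$&$\lambda_5\mapsto t^5$
\end{tabular}
\end{center}

For $p=5$ and $p=11$, the claimed rings are $\Z_{(5)}[\lambda_4]/(5\lambda_4)$ and $\Z_{(11)}[\lambda_5]/(11\lambda_5)$. The last two rows show that no power of the generator vanishes, as required.

For $p=3$, let $\beta$ be a homogeneous element of positive degree in
$$\Z_{(3)}[\lambda_2,\ldots,\lambda_5]/(3\lambda_2,9\lambda_3,3\lambda_4,3\lambda_5)$$
that vanishes on $\M$. Let $\Gamma\cong\bmu_3^4$ be the group of diagonal matrices of determinant one fixing the Fermat form. Then
$$A^\bullet(B\Gamma)/3=\F_3[t_1,\ldots,t_5]/(t_1+\cdots+t_5),$$
and $\lambda_i$ restricts to the $i$th elementary symmetric polynomial. This ring has dimension four and is finite over the subring generated by the images of $\lambda_2,\ldots,\lambda_5$, so these images are algebraically independent. Hence $\beta$ is divisible by $3$, and so $\beta=3a\lambda_3^k$ for some $a\in\Z_{(3)}$ and $k\geq 1$. The first row of the table shows that $3\mid a$, so $\beta=0$.
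\end{proof}

\section{The Chow ring at the prime $2$}\label{twosection}

We construct three ring homomorphisms out of $A^\bullet(\M')$, and then compare their common kernel with the relations found above.

\subsection{Two finite groups}

\begin{prop}\label{finite}
There are graded ring homomorphisms
\begin{align*}
r_1&:A^\bullet(\M')\to\Z[t]/(16t),&(c_1,y,z)&\mapsto(-5t,\ 4t^2,\ 0),\\
r_2&:A^\bullet(\M')\to\F_2[u,v],&(c_1,y,z)&\mapsto(0,\ u^2+uv+v^2,\ uv(u+v)).
\end{align*}
The classes $r_2(y)$ and $r_2(z)$ are algebraically independent over $\F_2$.
\end{prop}

\begin{proof}
Consider $x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3$. Its partial derivatives are
$$2x_1x_2,\quad x_1^2+2x_2x_3,\quad x_2^2+2x_3x_4,\quad x_3^2+2x_4x_5,\quad x_4^2+3x_5^2,$$
and their vanishing forces $x_1,\ldots,x_5$ to vanish in turn. So this form is smooth. It is fixed by $\bmu_{16}$ acting with weights $(1,-2,4,-8,0)$. For this action $c_1=-5t$, $c_2=-30t^2$ and $c_3=40t^3$, so $y=20t^2$ and $z=240t^3$. This gives $r_1$.

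The Fermat form is fixed by the Klein four-group permuting $x_1,\ldots,x_4$ simply transitively. Here $W$ is the sum of two trivial characters and the three nontrivial ones, so $c(W)=(1+u)(1+v)(1+u+v)$. This gives $r_2$. Both $u$ and $v$ are roots of $X^3+r_2(y)X+r_2(z)$, so $\F_2[u,v]$ is finite over $\F_2[r_2(y),r_2(z)]$, and the last claim follows.
\end{proof}

\subsection{A family with a torus action}

\begin{prop}\label{torus}
There is a graded ring homomorphism
$$r_3:A^\bullet(\M')\to\Z[t_1,t_2]/(4t_1,4t_2),\qquad(c_1,y,z)\mapsto(-t_1-t_2,\ t_1t_2,\ 0).$$
\end{prop}

\begin{proof}
Choose a basis $x_1,x_2,y_1,y_2,y_3$ of $W$, and let $H=\Gm^2$ act on it with weights
$$t_1,\quad t_2,\quad-2t_1,\quad-2t_2,\quad0.$$
Let $V$ be the affine space of cubic forms $F(y_1,y_2,y_3)$ in which $y_3^3$ has coefficient $1$. With $y_3^3$ as the origin, $V$ is a nine-dimensional representation of $H$. Let $Z\subset V$ be the union of the three hypersurfaces defined by the discriminants of the ternary form $F$ and of the binary forms $F|_{y_1=0}$ and $F|_{y_2=0}$.

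We claim that for $F\notin Z$, the form
$$f=x_1^2y_1+x_2^2y_2+F(y_1,y_2,y_3)$$
is smooth. At a zero of its gradient we have $\partial F/\partial y_3=0$, and
$$x_iy_i=0,\qquad x_i^2+\partial F/\partial y_i=0\qquad\text{for }i=1,2.$$
Let $J=\{i\in\{1,2\}\mid x_i\ne0\}$. Then $(y_1,y_2,y_3)$ lies in the subspace where $y_i=0$ for all $i\in J$, and it is a critical point of the restriction of $F$ to that subspace. This restriction is one of $F$, $F|_{y_1=0}$, $F|_{y_2=0}$ and $y_3^3$, and each of these has the origin as its only critical point. So $y_1=y_2=y_3=0$, and then $x_1=x_2=0$. This proves the claim.

The assignment $F\mapsto f$ is $H$-equivariant, so we obtain a homomorphism
$$A^\bullet(\M')\to A_H^\bullet(V\setminus Z)=\Z[t_1,t_2]/N.$$
By facts (1) and (3) of Section \ref{facts}, the ideal $N$ is generated by the classes of the $H$-invariant subvarieties $Z'\subset Z$. We show that each such class lies in $(4t_1,4t_2)$.

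The action on $V$ factors through the surjection $H\to H'=\Gm^2$ given by the characters $s_1=-2t_1$ and $s_2=-2t_2$. So $Z'$ is $H'$-invariant, and its class is pulled back from $A^\bullet_{H'}(V)=\Z[s_1,s_2]$. If $Z'$ has codimension $k\ge2$ in $V$, its class is therefore $2^k$ times a form of degree $k$ in $t_1,t_2$, as required.

The discriminants of binary and ternary cubics are irreducible, and remain so after dehomogenizing. So if $Z'$ has codimension one, it is one of the three hypersurfaces making up $Z$. Under a linear substitution, the discriminant of a binary cubic scales by the sixth power of the determinant, and that of a ternary cubic by the twelfth power. Up to sign the three classes are thus $12(s_1+s_2)$, $6s_2$ and $6s_1$, all of which lie in $(4t_1,4t_2)$.

Hence $N\subset(4t_1,4t_2)$, and we get a homomorphism $r_3$ with
$$c(W)\mapsto(1+t_1)(1+t_2)(1-2t_1)(1-2t_2).$$
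Expanding, the images satisfy $c_1=-t_1-t_2$, $c_2=5t_1t_2-2c_1^2$ and $c_3=-2c_1t_1t_2$. So $y\mapsto5t_1t_2=t_1t_2$ and $z\mapsto12(t_1+t_2)t_1t_2=0$.
\end{proof}

\subsection{Completeness of the relations}

\begin{lem}\label{kernel}
The common kernel of $r_1,r_2,r_3$ on the polynomial ring $\Z_{(2)}[c_1,y,z]$ is
$$K=(16c_1,\,4y,\,2z,\,c_1z).$$
\end{lem}

\begin{proof}
Each of the three maps kills the four generators of $K$. Conversely, let $\beta$ be a homogeneous element of the common kernel, necessarily of degree $k>0$. Modulo $K$ we can write
$$\beta=P(c_1,y)+zQ(y,z).$$
The ring $\Z[t_1+t_2,t_1t_2]$ is a direct summand of $\Z[t_1,t_2]$ as an abelian group, so $r_3(\beta)=0$ implies that $P$ is divisible by $4$. Modulo $K$ we may then assume $P=4ac_1^k$ with $a\in\Z_{(2)}$. Next, $r_2(\beta)=0$ implies by Proposition \ref{finite} that $Q$ is divisible by $2$, so $zQ\in K$. Finally, $r_1(\beta)=0$ implies $16\mid4a$. Hence $\beta\in K$.
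\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We work in $A^\bullet(\M')_{(2)}$, which equals $A^\bullet(\M)_{(2)}$ by Lemma \ref{gens}. From \eqref{alpha} we have $16c_1=8c_2=c_5=0$. Given these, the first two relations of Proposition \ref{pairs} say that $4y=0$ and $2c_3=0$. It follows that $2z=0$ and $4c_2^2=4yc_2-8c_1^2c_2=0$, so the third relation says that $c_4=0$.

Thus the map
$$\pi:\Z_{(2)}[c_1,y,z]\to A^\bullet(\M')_{(2)}$$
is surjective and kills $16c_1$, $4y$ and $2z$. By Lemma \ref{kernel} we have $\ker\pi\subset K$, so it remains to show that $\pi(c_1z)=0$.

The monomials of degree four are $c_1^4$, $c_1^2y$, $y^2$ and $c_1z$. By Proposition \ref{plane}, $\ker\pi$ contains an element of degree four in which $c_1z$ has an odd coefficient. After scaling by a unit, it has the form $c_1z+P(c_1,y)$. This element lies in $K$, so $P\in K$, and setting $z=0$ shows $P\in(16c_1,4y)$. Therefore $\pi(P)=0$, and so $\pi(c_1z)=0$.
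\end{proof}

\section{The integral presentation and automorphism groups}

\subsection{Combining the primes}\label{assembly}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gens}, the ring $A^\bullet(\M)$ is a quotient of $\Z[\mu,\lambda_2,\nu_3,\nu_4,\nu_5]$. It suffices to compare the kernel with the stated ideal after localizing at each prime.

At an odd prime both ideals contain $\mu$, and $\nu_i\equiv\lambda_i\pmod\mu$. So they agree by Theorem \ref{odd}.

At the prime $2$ the polynomial ring is $\Z_{(2)}[c_1,\ldots,c_5]$. From $\EE=W\otimes\det W$ we have $\mu=3c_1$ and
\begin{align*}
\lambda_2&=c_2+14c_1^2,&
\lambda_4&=c_4+2c_1c_3+3c_1^2c_2+9c_1^4,\\
\lambda_3&=c_3+3c_1c_2+16c_1^3,&
\lambda_5&=c_5+c_1c_4+c_1^2c_3+c_1^3c_2+2c_1^5.
\end{align*}
Substituting $c_2=y-2c_1^2$ and $c_3=z+2c_1y$ gives
\begin{align*}
\lambda_2&=y+12c_1^2,&
\nu_4&=c_4+2c_1z+16c_1^2y+192c_1^4,\\
\nu_3&=z+8c_1y+208c_1^3,&
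\nu_5&=c_5+c_1c_4+c_1^2z-24c_1^3y-1296c_1^5.
\end{align*}
As $208$, $192$ and $1296$ are multiples of $16$, we conclude that over $\Z_{(2)}$,
$$(16\mu,12\lambda_2,18\nu_3,\mu\nu_3,15\nu_4,33\nu_5)=(16c_1,4y,2z,c_1z,c_4,c_5).$$
The result now follows from Theorem \ref{two}.
\end{proof}

\begin{rmk}
Together with Lemma \ref{gens}, Theorem \ref{main} also gives the integral ring $A^\bullet_{GL(W)}(U)$, by substituting $\mu=3c_1$.
\end{rmk}

\subsection{A class vanishing on all automorphism groups}\label{undetectedsection}

\begin{proof}[Proof of Corollary \ref{undetected}]
By Theorem \ref{main}, the class $\mu\lambda_2^2$ has order $4$, so $\theta=2\mu\lambda_2^2$ has order $2$. By the transfer, it suffices to show that $\theta$ vanishes on a Sylow $2$-subgroup $\Gamma$ of $\operatorname{Aut}(X)$.

Write $C_n$ for the cyclic group of order $n$. Wei and Yu \cite{WY} show that $\operatorname{Aut}(X)$ is isomorphic to a subgroup of one of
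$$C_3^4\rtimes S_5,\quad((C_3^2\rtimes C_3)\rtimes C_4)\times S_3,\quad C_{24},\quad C_{16},\quad PSL_2(\F_{11}),\quad C_3\times S_5.$$
So $\Gamma$ is cyclic, or is $C_2^2$, $C_4\times C_2$ or the dihedral group of order $8$.
\begin{enumerate}
\item If the abelianization of $\Gamma$ is killed by $2$, then already $2\mu=0$.
\item If $\Gamma$ is cyclic of order at least $8$, then $12\lambda_2=0$ forces $\lambda_2$ to be divisible by $2$ and killed by $4$. So $2\lambda_2^2=0$.
\item Suppose $\Gamma=C_4$. Its involution lifts to an involution in $GL(W)$ fixing the cubic form. The form vanishes on the $(-1)$-eigenspace, and $X$ contains no plane, so this eigenspace has dimension $m\le2$. On $C_2$ we then have $c(W)=(1+t)^m$, so $\mu\lambda_2=c_1c_2=0$. Hence $\mu\lambda_2$ is divisible by $2$ on $C_4$, and $\theta=0$.
\item Suppose $\Gamma=C_4\times C_2$, so that $A^\bullet(B\Gamma)=\Z[t,u]/(4t,2u)$. A multiple of $2$ in this ring is a polynomial in $t$, so it is determined by its restriction to $C_4$. We conclude by the previous case.\qedhere
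\end{enumerate}
\end{proof}

\end{document}
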